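# A short proof that the box dimension of an invariant set need not exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurga proved that a compact set invariant under an expanding toral endomorphism $(x,y)\mapsto(mx,ny)$ can have distinct lower and upper box dimensions. We give a half-page proof. The set is an explicit union of line segments, and the argument consists of counting grid points and summing geometric series. It works for all $n>m\ge2$ and gives the largest possible gap between the two dimensions. A separate short argument makes the example topologically mixing.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and give $\mathbb T^2$ the maximum metric. For a non-empty set $E\subset\mathbb T^2$, let $N_\delta(E)$ be the least number of sets of diameter at most $\delta$ that cover $E$. The lower and upper box dimensions are
$$
\underline{\dim}_B E=\liminf_{\delta\to0}\frac{\log N_\delta(E)}{-\log\delta},\qquad
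\overline{\dim}_B E=\limsup_{\delta\to0}\frac{\log N_\delta(E)}{-\log\delta}.
$$
The Euclidean metric gives the same values. For integers $n>m\ge2$, put
$$
T(x,y)=(mx,ny)\bmod 1,\qquad \theta=\frac{\log m}{\log n}\in(0,1).
$$

### Previous results

Jurga [6, Theorem 1.2] proved that there exist integers $n>m\ge2$ and a compact set $F=T(F)$ with $\underline{\dim}_BF<\overline{\dim}_BF$. Her example has $(m,n)=(2,12)$. Its lower box dimension is at most about $1.304$ and its upper box dimension is at least about $1.369$. The set is the image of a mixing coded subshift. The proof uses two entropy estimates, followed by a covering argument that treats five types of words separately. To my knowledge, it is the only proof of this theorem in the literature.

In the positive direction, the box dimension of a $T$-invariant set exists if the set is coded by a sofic shift. This is due to Kenyon and Peres [7] in the mixing case and to Fraser and Jurga [5] in general.

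Non-existence of the box dimension has since been proved for infinitely generated self-conformal sets by Banaji and Rutar [3], for attractors of bi-Lipschitz iterated function systems by Baker, Banaji, Feng, Lai and Xiong [1], and for self-affine sets in $\mathbb R^3$ by Banaji [2]. The last paper also gives an invariant set of an expanding map in $\mathbb R^4$. These results concern other settings and do not contain Jurga's theorem.

### What is new

**Theorem 1.** *For all integers $n>m\ge2$ there is a compact set $F\subset\mathbb T^2$ such that $T(F)=F$ and*
$$
\underline{\dim}_BF\le1<2-\theta\le\overline{\dim}_BF .
$$

This contains Jurga's theorem. Its entire proof is in Section 2. The proof uses no symbolic coding, no entropy and no outside results.

The remaining sections are supplements and are not needed for Theorem 1. Section 3 shows that the two dimensions are exactly $1$ and $2-\theta$, and that no $T$-invariant set has a larger gap. Section 4 enlarges $F$ to a topologically mixing set with the same box dimensions. Mixing is not part of Jurga's statement, but her example has this property.

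### Idea and credit

The set $F$ consists of the two coordinate circles together with a sequence of families of combs. Each family has finite total length, so it looks one-dimensional at very fine scales. At one particular scale, however, its teeth are long and closely spaced, and it looks almost $(2-\theta)$-dimensional. We make each new family so narrow that it becomes visible only after all the earlier families look one-dimensional again.

Combs of box dimension $2-\log2/\log n$ appear in Fraser's work on inhomogeneous self-affine sets [4, §3.1]. Narrowing the combs is a geometric form of Jurga's idea of delaying the passage of an orbit between two parts of the set. Factorial scales are a classical device, also used in [2]. The main simplification is that every orbit in our set lands on the coordinate circles and stays there, so there are no repeated excursions to count.

## 2. Proof of Theorem 1

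Put $q_r=n^{r!}$ for $r\ge1$, so that $q_{r-1}=q_r^{1/r}$ for $r\ge2$. For even $r\ge2$ and integers $j\ge0$, define the *comb*
$$
C_{r,j}=\Big[0,\ \frac1{q_{r-1}\,m^{j}}\Big]\times\Big\{\frac p{n^j}:\ p=0,1,\dots,q_r-1\Big\}\pmod 1 .
$$
It consists of at most $q_r$ horizontal segments, which we call *teeth*. Let
$$
X=(\mathbb T\times\{0\})\cup(\{0\}\times\mathbb T),\qquad
F=X\cup\bigcup_{r\text{ even}}\ \bigcup_{j\ge0}C_{r,j}.
$$

**Step 1: $F$ is compact and invariant.** The set $X$ and all the combs are compact, and every neighbourhood of $X$ contains all but finitely many combs. Hence $F$ is compact. Moreover,
$$
T(X)=X,\qquad T(C_{r,j+1})=C_{r,j},\qquad C_{r,0}\subset X,
$$
so $T(F)=F$.

**Step 2: $F$ is large at scale $1/q_r$ when $r$ is even.** Write $q=q_r$ and take $j=r!$. Then $n^j=q$ and $m^j=q^\theta$, so
$$
C_{r,j}=\big[0,\ q^{-\theta-1/r}\big]\times\Big\{0,\frac1q,\dots,\frac{q-1}q\Big\}.
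$$
Each of these $q$ teeth contains at least $q^{1-\theta-1/r}$ points of the grid $(q^{-1}\mathbb Z/\mathbb Z)^2$. Distinct grid points are at distance at least $1/q$, so
$$
N_{1/(2q)}(F)\ge q^{2-\theta-1/r}.
$$
Letting $r\to\infty$ through even values gives $\overline{\dim}_BF\ge2-\theta$.

**Step 3: $F$ is small at scale $1/q_r$ when $r\ge3$ is odd.** Write $q=q_r$. Cover $X$ and the strip $[0,1/q]\times\mathbb T$ by $2q$ closed squares of side $1/q$. The strip contains every comb $C_{s,j}$ with $s>r$, because then $q_{s-1}\ge q$. The teeth of the remaining combs have total length at most
$$
\sum_{\substack{s<r\\ s\text{ even}}}\ \sum_{j\ge0}\frac{q_s}{q_{s-1}\,m^j}
\ \le\ 2q_{r-1}\sum_{i\ge1}\frac1{n^{i}}\ \le\ q_{r-1}=q^{1/r}.
$$
Here we used that $m\ge2$ and that the numbers $q_{s-1}$ are distinct positive powers of $n\ge3$.

The part of each tooth inside the strip is already covered, so a tooth of length $\ell$ needs at most $\lceil q\ell\rceil-1\le q\ell$ further squares. Therefore
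$$
N_{1/q}(F)\le 2q+q^{1+1/r}\le3q^{1+1/r}.
$$
Letting $r\to\infty$ through odd values gives $\underline{\dim}_BF\le1$. ∎

**Remark.** Jurga's corollary on sub-self-affine sets also follows. Let $\widetilde F$ be the preimage of $F$ in $[0,1]^2$. It is compact and has the same box dimensions as $F$. Since $T(F)\subset F$, we have $\widetilde F\subset\bigcup_{a,b}S_{a,b}(\widetilde F)$, where $S_{a,b}(x,y)=\big(\frac{x+a}m,\frac{y+b}n\big)$ for integers $0\le a<m$ and $0\le b<n$. Thus $\widetilde F$ is a sub-self-affine set whose box dimension does not exist.

## 3. The gap is the largest possible

The following bound is a consequence of [5, Proposition 2.1]. We include a direct proof.

**Proposition 2.** *If $E\subset\mathbb T^2$ is non-empty and $T(E)\subset E$, then $\overline{\dim}_BE-\underline{\dim}_BE\le1-\theta$.*

*Proof.* Partition $\mathbb T^2$ into the level-$k$ rectangles
$$
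\Big[\frac a{m^k},\frac{a+1}{m^k}\Big)\times\Big[\frac b{n^k},\frac{b+1}{n^k}\Big),\qquad 0\le a<m^k,\quad 0\le b<n^k,
$$
and let $M_k$ be the number of them that meet $E$. The level-$(k+l)$ rectangle containing a point $z$ is determined by the level-$k$ rectangle containing $z$ and the level-$l$ rectangle containing $T^kz$. Hence $M_{k+l}\le M_kM_l$. By subadditivity, the limit
$$
h=\lim_{k\to\infty}\frac{\log M_k}{k\log n}
$$
exists.

A set of diameter at most $n^{-k}$ meets at most $9$ level-$k$ rectangles. Each such rectangle can be covered by $\lceil(n/m)^k\rceil\le 2n^{k(1-\theta)}$ squares of side $n^{-k}$. Thus
$$
M_k/9\le N_{n^{-k}}(E)\le2n^{k(1-\theta)}M_k .
$$
Box dimensions can be computed along the scales $n^{-k}$, so $h\le\underline{\dim}_BE\le\overline{\dim}_BE\le h+1-\theta$. ∎

The set $F$ contains a circle, so $\underline{\dim}_BF\ge1$. Together with Theorem 1 and Proposition 2, this gives the exact values.

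**Corollary 3.** *The set $F$ of Section 2 satisfies $\underline{\dim}_BF=1$ and $\overline{\dim}_BF=2-\theta$. The maximum of $\overline{\dim}_BE-\underline{\dim}_BE$ over non-empty compact sets $E=T(E)$ is $1-\theta$.*

For Jurga's parameters $(m,n)=(2,12)$, the two dimensions of $F$ are $1$ and $1.721\ldots$.

## 4. A mixing example

Recall that $T$ is *topologically mixing* on an invariant set $G$ if, for all non-empty relatively open $U,V\subset G$, we have $T^k(U)\cap V\ne\emptyset$ for all large $k$.

**Theorem 4.** *For all $n>m\ge2$ there is a compact set $G=T(G)$ on which $T$ is topologically mixing, with $\underline{\dim}_BG=1$ and $\overline{\dim}_BG=2-\theta$.*

*Proof.* We join digit expansions of points of $F$ by long runs of zeros, and show that this changes covering numbers only by a bounded factor.

**Coding.** Let $D=\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, and write $0$ for the symbol $(0,0)$. Let $\sigma$ be the left shift on $D^{\mathbb N}$, and define
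$$
\Pi\big((a_i,b_i)_{i\ge1}\big)=\Big(\sum_i a_im^{-i},\ \sum_i b_in^{-i}\Big)\bmod1 .
$$
The map $\Pi$ is continuous and satisfies $\Pi\circ\sigma=T\circ\Pi$. Sequences that agree in their first $l$ places have images at distance at most $m^{-l}$.

Let $W$ be the set of non-empty finite words $w$ with $\Pi(w0^\infty)\in F$. We need two facts.

(a) *The points $\Pi(w0^\infty)$, $w\in W$, are dense in $F$.* Indeed, points with terminating expansions are dense in $X$ and in every tooth.

(b) *If $w\in W$ and $g\ge0$, then $\Pi$ maps every shift of $0^gw0^\infty$ into $F$.* Prefixing a zero to a terminating expansion acts on $[0,1)^2$ by $(x,y)\mapsto(x/m,y/n)$. This map sends $X$ into $X$. It also sends $C_{r,j}$ into $C_{r,j+1}$, since reducing $p$ modulo $n^j$ keeps it in the range $0\le p<q_r$. So $\Pi(0^gw0^\infty)\in F$, and (b) follows from $T(F)=F$.

**Construction.** Fix an integer $K$ with $(4/3)^K\ge2mn$. A *block* is either the single symbol $0$ or a word
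$$
0^{K|w|}\,w\,0^{K|w|},\qquad w\in W,
$$
where $|w|$ is the length of $w$. We call $w$ the *core* of this block and the two added runs of zeros its *margins*. Let $\Sigma$ be the closure of the set of all shifts of infinite concatenations of blocks, and put $G=\Pi(\Sigma)$.

The set $\Sigma$ is compact. It satisfies $\sigma(\Sigma)=\Sigma$, because the block $0$ can be prefixed to any concatenation. Every finite word occurring in $\Sigma$ occurs in a finite concatenation of blocks, and any two finite concatenations can be joined by $0^g$ for every $g\ge0$. Hence $\sigma$ is topologically mixing on $\Sigma$.

It follows that $G$ is compact, $T(G)=G$, and $T$ is topologically mixing on $G$. Since $w0^\infty\in\Sigma$ for all $w\in W$, fact (a) gives $F\subset G$.

**Covering.** Given $0<\delta<1$, choose $l\ge1$ with $m^{-l}\le\delta<m^{1-l}$. The first $l$ symbols of any $\xi\in\Sigma$ appear as a window of $l$ consecutive places in some concatenation of blocks.

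Suppose the window meets at most one core. Replace all the cores that it does not meet by zeros. This leaves the window unchanged, so (b) shows that $\Pi(\xi)$ is within $\delta$ of $F$. All such points can be covered by $N_\delta(F)$ sets of diameter at most $3\delta$.

Suppose instead that the window meets at least two cores. Then each core it meets has a whole margin inside the window. These margins are disjoint, so the window contains at most $l/K$ non-zero symbols. Let $B_l$ be the number of words in $D^l$ with at most $l/K$ non-zero symbols. Give a word with $i$ non-zero symbols the weight $(2mn)^{-i}$. Summing the weights over $D^l$ gives
$$
B_l\,(2mn)^{-l/K}\le\Big(1+\frac{mn-1}{2mn}\Big)^l\le\Big(\frac32\Big)^l .
$$
By the choice of $K$, we get $B_l\le2^l\le m^l<m/\delta$. So the points $\Pi(\xi)$ of this second kind can be covered by at most $m/\delta$ sets of diameter at most $\delta$.

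Finally, $N_\delta(F)\ge1/(2\delta)$, because $F$ contains a coordinate circle. Therefore
$$
N_{3\delta}(F)\le N_{3\delta}(G)\le N_\delta(F)+m/\delta\le(1+2m)\,N_\delta(F).
$$
Thus $G$ has the same lower and upper box dimensions as $F$, and Corollary 3 completes the proof. ∎

## References

1. S. Baker, A. Banaji, D.-J. Feng, C.-K. Lai and Y. Xiong, *Distinct dimensions for attractors of bi-Lipschitz iterated function systems*, arXiv:2509.22084.
2. A. Banaji, *Self-affine sets with distinct lower and upper box dimensions*, arXiv:2612.11237.
3. A. Banaji and A. Rutar, *Lower box dimension of infinitely generated self-conformal sets*, arXiv:2406.12821.
4. J. M. Fraser, *Inhomogeneous self-affine carpets*, arXiv:1307.5474.
5. J. M. Fraser and N. Jurga, *Box dimensions of $(\times m,\times n)$-invariant sets*, arXiv:2009.04208.
6. N. Jurga, *Nonexistence of the box dimension for dynamically invariant sets*, Anal. PDE **16** (2023), 2385–2399; arXiv:2102.04375.
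7. R. Kenyon and Y. Peres, *Hausdorff dimensions of sofic affine-invariant sets*, Israel J. Math. **94** (1996), 157–178.

Section and theorem numbers in citations refer to the arXiv versions.
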